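\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\cP{\mathcal{P}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cJ{\mathcal{J}}

\title{On slow oscillations in large networks of integrate-and-fire neurons with short-term synaptic depression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the McKean--Vlasov equation for a large network of stochastic leaky integrate-and-fire neurons with short-term synaptic depression. Cormier, L\"ocherbach and Schmutz gave a criterion for the local stability of its invariant measures, and observed in simulations collective oscillations much slower than the firing of single neurons. We prove that such oscillations exist, and we describe the long-time behavior of every solution, in a regime of weak drive, strong coupling and slow recovery. There is an explicit threshold. Below it, every solution converges to an invariant measure. Above it, all invariant measures are unstable and there is exactly one periodic orbit. This orbit is stable, and it attracts exponentially fast every solution that does not converge to an invariant measure. We compute its period to leading order, show that each neuron fires many times per period, and prove that the finite network follows it for an exponentially long time.

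Two further results hold at every coupling strength for the network without depression and drive. For all smooth non-decreasing spiking rates, the slope of the bifurcation curve decides spectral stability, which proves the bistability conjectured for the quadratic rate. For all concave rates, the active state is globally attracting whenever it exists.
\end{abstract}

\section{Introduction}

\subsection{Spiking neurons with depressing synapses}\label{sec:model}
We study the network of \cite{CLS} with a linear leak. It has $n$ neurons. Neuron $i$ carries a potential $V^{n,i}_t\ge0$ and a fraction $X^{n,i}_t\in[0,1]$ of available synaptic resources, and it spikes at rate $f(V^{n,i}_{t-})$. A spike sends its potential to $0$, adds $JX^{n,i}_{t-}/n$ to the potential of every other neuron, and multiplies its resources by $1-U$. Between spikes, $\dot V=b_0-V$ and $\tau\dot X=1-X$. The parameters are the external drive $b_0>0$, the coupling $J>0$, the release fraction $U\in(0,1)$ and the recovery time $\tau>0$.

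In the limit $n\to\infty$, a typical neuron solves
\begin{equation}\label{eq:MV}
\begin{aligned}
\d V_t&=(b_0-V_t+a(t))\,\d t-V_{t-}\int_{\R_+}\mathbf 1_{\{\zeta\le f(V_{t-})\}}\pi(\d t,\d\zeta),\\
\d X_t&=\frac{1-X_t}{\tau}\,\d t-UX_{t-}\int_{\R_+}\mathbf 1_{\{\zeta\le f(V_{t-})\}}\pi(\d t,\d\zeta),
\end{aligned}
\qquad a(t)=J\,\E[X_tf(V_t)],
\end{equation}
where $\pi$ is a Poisson measure with intensity $\d t\,\d\zeta$.

\subsection{Relation to previous work}
The depression mechanism is that of Tsodyks and Markram \cite{TM}. Simulations have long shown that it can produce short population bursts separated by long silences \cite{TUM}. For \eqref{eq:MV} with $f(v)=v^2$, Cormier, L\"ocherbach and Schmutz \cite{CLS} observe such a rhythm, with about five spikes per neuron and period. They explain it by a slow--fast heuristic related to self-organized bistability \cite{SOB}. Their main theorem is a sufficient condition for the local stability of an invariant measure. For a related age-dependent model with depression, convergence to equilibrium is known at weak coupling \cite{FS}.

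Without depression, periodic solutions of small amplitude were obtained by Hopf bifurcation in \cite{CTV2}, where their stability is not addressed. Periodic solutions are also known for time-elapsed models \cite{PPS}, for Hawkes systems that reduce to ordinary differential equations \cite{DL}, and for slow--fast mean-field diffusions (see \cite{LP} and its references). We know of no earlier proof of bursting in an integrate-and-fire network with depression.

Even without depression, few global results are available. Convergence to equilibrium is known without leak \cite{FL} and at weak coupling \cite{CTV}. For $b_0=0$ and $f(v)=\min(kv,f_*)$, it is proved in \cite{LM} in part of the supercritical phase. For $b_0=0$ and $f(v)=v^2$, bistability was conjectured by Robert and Touboul \cite{RT}. Cormier \cite{C} counted the invariant measures in that case and left their stability as a conjecture.

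\subsection{Long-time behavior of the mean-field limit}
Our main result is expressed through three combinations of the parameters:
\begin{equation}\label{eq:param}
j=Jb_0,\qquad \kappa=U\tau b_0^2,\qquad \delta=J/\tau .
\end{equation}
We fix $U$ and a rate with $f(v)\sim v^2$ at $0$. We keep $(j,\kappa)$ in a compact set and take $\delta$ small. Then the network oscillates if $j-\kappa>1/4$ and converges if $j-\kappa<1/4$ (Theorem~\ref{th:main}).

The threshold comes from the silent phase. There the potentials are close to a common value $b_0\omega$, and with $\xi=j\,\E X$ one has approximately
\[
\dot\omega=1-\omega+\xi\omega^2,\qquad \tau\dot\xi=j-\xi-\kappa\xi\omega^2 .
\]
The first equation has a fold at $\xi=1/4$, $\omega=2$. The resources drift through this fold exactly when $j-\kappa>1/4$, and $\omega$ then blows up. The burst that follows is not quasi-stationary, because $U$ is not small, and we have no reduced equation for it.

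Two observations replace such an equation. First, all synaptic input is paid for with resources. This shows that a burst uses up almost all resources and ends within a time $O(\log J)$. Second, the functions $\P(V_t>v)$ and $\E[X_t;V_t>v]$ solve a closed system. In a weighted $L^1$ distance between these functions, a burst expands by at most $e^{CJ}$, while the silent phase contracts by $e^{-c\tau}$. The return map is therefore a contraction when $J/\tau$ is small. Using the contraction along a slow branch in this way is classical for planar relaxation oscillations \cite{MR}.

We also treat the network without depression and drive, which is the fast subsystem of the heuristic in \cite{CLS} when $b_0=0$. Theorems~\ref{th:slope} and~\ref{th:concave} involve no small parameter.

\subsection{Organization of the paper}
Section~\ref{sec:results} contains the statements and Section~\ref{sec:proofs} the proofs. Section~\ref{sec:ex} applies the results to the examples of \cite{CLS} and \cite{RT}.

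\subsection*{Notations}
We write $\mu_t$ for the law of $(V_t,X_t)$ and $\langle\phi,\mu\rangle=\int\phi\,\d\mu$. The bounded-Lipschitz distance $d_{BL}(\mu,\tilde\mu)$ is the supremum of $\langle\phi,\mu-\tilde\mu\rangle$ over the $1$-Lipschitz functions with $|\phi|\le1$. All initial laws and invariant measures are compactly supported in $\R_+\times[0,1]$, or in $\R_+$ when there is no variable $X$. For $R\ge R_0:=4J/U$, let $\cP_R$ be the set of laws under which $V+J\E[X]/U\le R$ almost surely. This set is compact for $d_{BL}$, and every initial law belongs to some $\cP_R$.

\section{Statements of the main results}\label{sec:results}

\begin{assumption}\label{ass:f}
The function $f\in C^3(\R_+)$ is non-decreasing, $f(0)=f'(0)=0$, $f''(0)=2$, and $1+f$ is log-concave on some half-line $[v_0,\infty)$.
\end{assumption}

Any positive value of $f''(0)$ can be brought to $2$ by rescaling the potential. Examples are $v^2$, $v^2/(1+v^2)$ and $2(e^v-1-v)$.

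\begin{theorem}\label{th:main}
Grant Assumption~\ref{ass:f}. Fix $U\in(0,1)$ and a compact set
\[
\cK\subset\{(j,\kappa): j>0,\ \kappa\ge0,\ j-\kappa\ne1/4\}.
\]
There is $\delta_*>0$ such that the following holds for all $b_0,J,\tau>0$ with $(j,\kappa)\in\cK$ and $\delta\le\delta_*$.
\begin{enumerate}
\item If $j-\kappa<1/4$, every solution of \eqref{eq:MV} converges to an invariant measure.
\item If $j-\kappa>1/4$, there is a non-constant periodic solution $(\mu^*_t)$ with the following properties.
\begin{enumerate}
\item Every solution either converges to an invariant measure or satisfies
\begin{equation}\label{eq:conv}
d_{BL}(\mu_t,\mu^*_{t+\sigma})\le C_*e^{-\lambda t},\qquad t\ge0,
\end{equation}
for some phase $\sigma$ and some $C_*,\lambda>0$. In particular, $\mu^*$ is the only non-constant periodic solution up to time shifts.
\item For $R\ge R_0$, the set $\cB_R$ of initial laws in $\cP_R$ for which \eqref{eq:conv} holds is open in $\cP_R$. The constants $C_*,\lambda$ are uniform on compact subsets of $\cB_R$. The orbit of $\mu^*$ is Lyapunov stable in $\cP_R$, and no invariant measure is.
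\item \eqref{eq:conv} holds if $V_0\le2b_0$ almost surely. It also holds if $V_0\le3J/U$ almost surely and $j\,\E X_0\ge1/4$, for instance if $X_0=1$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We do not compute $\delta_*$, and we do not prove that $\cB_R$ is dense in $\cP_R$. To describe the orbit, put
\[
\rho(\xi)=\frac{1-\sqrt{1-4\xi}}{1+\sqrt{1-4\xi}},\qquad
\mathcal T=\int_0^{1/4}\frac{\d\xi}{j-\xi-\kappa\rho(\xi)} .
\]

\begin{theorem}\label{th:shape}
In case 2 of Theorem~\ref{th:main}, let $\delta\to0$ along a sequence for which $(j,\kappa)$ converges, and denote the limit by the same letters. Then the period $T$ satisfies $T/\tau\to\mathcal T$. For a suitable time origin and a constant $C=C(f,U,\cK)$, the periodic solution has the following properties.
\begin{enumerate}
\item $j\,\E X_{\tau s}\to\Xi(s)$ locally uniformly on $[0,\mathcal T)$, where $\Xi'=j-\Xi-\kappa\rho(\Xi)$ and $\Xi(0)=0$.
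\item $V_t\le Cb_0$ almost surely for $C\log J\le t\le T-C\log J$.
\item The number $\mathcal N$ of spikes of a neuron in $(0,T]$ satisfies, for all $k\ge0$,
\[
\P\Big(\mathcal N\le\frac{\log J}{|\log(1-U)|}-k\Big)\le C(1-U)^k .
\]
\end{enumerate}
\end{theorem}

Since $J\to\infty$ in this limit, the number of spikes per neuron and period tends to infinity.

Let $\mu^n_t$ be the empirical measure of the network of Section~\ref{sec:model}.

\begin{theorem}\label{th:finite}
Fix parameters as in case 2 of Theorem~\ref{th:main}, a compact set $\mathcal C\subset\cB_R$ and $\beta>0$. There are $t_0,\lambda,C_*>0$ such that, for all $n$ and all initial configurations with $\mu^n_0\in\mathcal C$,
\[
\P\Big(\sup_{t_0\le t\le e^{\lambda n}}\ \inf_\sigma\ \sup_{0\le s\le T}d_{BL}(\mu^n_{t+s},\mu^*_{\sigma+s})>\beta\Big)\le C_*e^{-\lambda n}.
\]
\end{theorem}

\subsection*{The network without depression and drive}
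We now drop Assumption~\ref{ass:f} and consider, for any $J>0$ and $f\ge0$,
\begin{equation}\label{eq:1D}
\d V_t=(J\,\E f(V_t)-V_t)\,\d t-V_{t-}\int_{\R_+}\mathbf 1_{\{\zeta\le f(V_{t-})\}}\pi(\d t,\d\zeta).
\end{equation}
For $\alpha>0$ with $f(\alpha)>0$, put
\begin{gather*}
\ell(t)=f(\alpha(1-e^{-t})),\qquad H(t)=e^{-\int_0^t\ell},\qquad \cJ(\alpha)=\alpha\int_0^\infty H,\\
\Psi(t)=\int_0^\infty e^uH(t+u)\big(\ell(t+u)-\ell(u)\big)\d u .
\end{gather*}
A neuron with constant input $\alpha$ has a unique invariant law $\nu_\alpha$, which has a density on $[0,\alpha]$. This law is invariant for \eqref{eq:1D} if and only if $\cJ(\alpha)=J$; see \cite{CTV,C}.

Denote Laplace transforms by hats. For non-decreasing $f\in C^2$ with $f,f',f''$ bounded, the main theorem of \cite{C} reads as follows. If $\hat H-\hat\Psi$ has no zero in some half-plane $\Re z>-c$ with $c>0$, then $\nu_\alpha$ is locally exponentially stable for $d_{BL}$. This is the one-dimensional form of the criterion of \cite{CLS}. We determine exactly when it holds.

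\begin{theorem}\label{th:slope}
Let $f\in C^2(\R_+)$ be non-decreasing, $f(\alpha)>0$ and $J=\cJ(\alpha)$.
\begin{enumerate}
\item If $\cJ'(\alpha)>0$, then $\hat H-\hat\Psi$ has no zero with $\Re z\ge0$. For each $R>\alpha$, the law $\nu_\alpha$ is locally exponentially stable among the laws supported in $[0,R]$.
\item If $\cJ'(\alpha)=0$, then $0$ is a zero of $\hat H-\hat\Psi$. If $\cJ'(\alpha)<0$, there is a real positive zero.
\end{enumerate}
\end{theorem}

Thus a branch of invariant measures of \eqref{eq:1D} can lose stability only where $\cJ'$ vanishes. With a positive drive, oscillatory instabilities do occur \cite{CTV2}.

\begin{theorem}\label{th:concave}
Let $f\not\equiv0$ be Lipschitz, non-decreasing and concave. If $f(0)=0$ and $Jf'(0)\le1$, every solution of \eqref{eq:1D} converges to the Dirac mass at $0$. Otherwise, the equation $\cJ(\alpha)=J$ has a unique solution, and every solution of \eqref{eq:1D} with $\E f(V_0)>0$ converges exponentially fast to $\nu_\alpha$ for $d_{BL}$.
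\end{theorem}

This covers the whole supercritical phase for the linear rate of \cite{RT} and for the saturating rate of \cite{LM}.

\section{Proofs}\label{sec:proofs}

\subsection{Notations and a priori bounds}
Until the end of Section~\ref{sec:finite} we work in the setting of Theorem~\ref{th:main}. The constants $c,C>0$ and those implied by $O(\cdot)$ depend only on $f,U,\cK$, unless stated otherwise. The constants $C_*,\lambda$ may depend on all parameters. We will choose a small $\eta\in(0,1/32]$, then a large $L$, and finally $\delta_*$. The symbol $o(1)$ refers to $\delta\to0$ with $\eta$ and $L$ fixed. Put
\[
\eps=b_0,\qquad Y_t=JX_t,\qquad y(t)=\E Y_t,\qquad \xi=\eps y,\qquad r(t)=\E f(V_t).
\]
By \eqref{eq:param}, $\eps=\kappa\delta/(Uj)\le C\delta$. Hence $J=j/\eps\to\infty$ and $J=\delta\tau=o(\tau)$. It\^o's formula gives
\begin{equation}\label{eq:y}
y'=\delta-y/\tau-Ua,\qquad\text{that is,}\qquad \tau\xi'=j-\xi-\kappa a/\eps .
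\end{equation}
Since $0\le y\le J$, we have $-Ua\le y'\le\delta$.

An \emph{envelope} is a solution of $w'=\eps+a-w$ with $V_0\le w(0)$ almost surely. Then $V_t\le w(t)$ for all $t$. We equip each solution with an envelope and put $z=yw$. For $\eps,\delta\le1\le J$,
\begin{equation}\label{eq:conf}
(w+y/U)'\le3J/U-(w+y/U).
\end{equation}
Thus $\cP_R$ is invariant. We call a solution \emph{confined} once $w+y/U\le R_0$. This happens after a time that is uniform on $\cP_R$, and it persists.

The bound \eqref{eq:conf} does not depend on $f$. We may therefore truncate $f$ beyond $R$ and use \cite[Proposition~2.2]{CLS}: for bounded $f$ with bounded Lipschitz derivative, \eqref{eq:MV} has a unique solution, and $\mu_0\mapsto\mu_t$ is Lipschitz for $d_{BL}$, locally uniformly in $t$. By It\^o's formula, $a$ is bounded and Lipschitz on $\R_+$.

The \emph{linear equation} is \eqref{eq:MV} with a prescribed input $a$.

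\begin{lemma}\label{lem:lin}
Consider two solutions of the linear equation with bounded potentials and bounded inputs $a,\tilde a$. Suppose that $b_0+a$ and $b_0+\tilde a$ are bounded below by a positive constant. Then for $s\le t$,
\[
d_{BL}(\mu_t,\tilde\mu_t)\le C_*e^{-\lambda(t-s)}+C_*e^{C_*(t-s)}\sup_{[s,t]}|a-\tilde a| .
\]
\end{lemma}

\begin{proof}
Use the same Poisson measure for both neurons. Suppose first that $a=\tilde a$ on $[s,t]$. In each interval of length $2$, the following event has conditional probability bounded below. Neither neuron spikes in the first half, which lifts both potentials above a fixed positive level, and the next spike occurs in the second half and is common to both. After such a spike the potentials agree, and $|X-\tilde X|$ decays at rate at least $1/\tau$. This gives the first term.

If instead the states agree at time $s$, Gronwall's lemma for $\E|V-\tilde V|+\E|X-\tilde X|$ gives the second term. The triangle inequality concludes.
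\end{proof}

The proof only uses that $f$ is locally Lipschitz, non-decreasing and positive on $(0,\infty)$. The lemma has three consequences.
\begin{itemize}
\item If $a-\tilde a\to0$, then $d_{BL}(\mu_t,\tilde\mu_t)\to0$. Exponential decay is preserved, as one sees by taking $t-s$ to be a small multiple of $t$.
\item If $a$ is $T$-periodic, then $(\mu_{kT})_k$ is a Cauchy sequence.
\item If the input of a solution of \eqref{eq:MV} converges, then $\mu_t$ converges. The limit is invariant, by continuity of the flow.
\end{itemize}

\subsection{The burst}
Choose $c_0>0$ with $f(v/e)\ge2c_0v^2$ on $[0,1]$. Put $L_0=\max(4,4/c_0)$ and $Z=\max(1,8/c_0)$. We call $t\ge1/2$ an \emph{ignition time} if
\[
y(t)\ge L_0\qquad\text{and}\qquad y(t)\int_{t-1/2}^ta\ge Z .
\]

\begin{lemma}\label{lem:ign}
\begin{enumerate}
\item If $t$ is an ignition time, the first time $t'\ge t$ with $y(t')=L_0$ satisfies $t'-t\le C\log J$ and $\int_t^{t'}y\le CJ$.
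\item There is a constant $Z_0$ with the following property. If $t\ge t_0+1/2$, $y\ge L_0$ on $[t_0,t]$, and $[t_0+1/2,t]$ contains no ignition time, then
\[
z(t)\le Z_0+y(t)w(t_0)e^{-(t-t_0)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:star}
a(t)\ge c_0\,y(t)\Big(1\wedge\int_s^ta\Big)^2\qquad\text{if } 0\le t-s\le1\text{ and }y(t)\ge4 .
\end{equation}
Increasing $s$, we may assume that $A:=\int_s^ta\le1$. A neuron that does not spike in $(s,t]$ has $V_t\ge A/e$. For a neuron that does, $Y_t$ is at most $\delta$ plus the sum of the values of $Y$ just before its spikes in $(s,t]$. This sum has expectation $A$. Hence
\[
a(t)\ge f(A/e)\,(y(t)-A-\delta)\ge c_0\,y(t)A^2 .
\]

1. Let $A(s)=\int_{t-1/2}^sa$, and consider only times up to $t'$. As long as $t\le s\le t+1/2$ and $A(s)\le1$, we have $y(s)\ge y(t)-1\ge y(t)/2$. So \eqref{eq:star} gives $(1/A)'\le-c_0y(t)/2$. Since $1/A(t)\le c_0y(t)/8$, the function $A$ reaches $1$ by time $t+1/4$. Therefore $a\ge c_0y\ge4$ on $[t+1/4,t+1/2]$.

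If $a\ge4$ on an interval of length $1/4$, then \eqref{eq:star} gives $a\ge c_0y\ge4$ on the next such interval. By induction, $y'\le\delta-Uc_0y\le-Uc_0y/2$ on $[t+1/4,t']$. Both bounds follow.

2. Cover $[t_0,t]$ by the intervals $[s_k-1/2,s_k]$, where $s_k=\max(t-k/2,\,t_0+1/2)$. The integral of $a$ over the $k$-th interval is at most $Z/y(s_k)$, and $y(t)\le(1+k)y(s_k)$ because $y'\le\delta$. Insert these bounds and $\eps y\le j$ into
\[
w(t)=w(t_0)e^{-(t-t_0)}+\int_{t_0}^te^{-(t-s)}(\eps+a(s))\,\d s .\qedhere
\]
\end{proof}

We set $Z_1=Z_0+2\max_{\cK}j+1$. The next lemma shows that the activity dies out once the resources are exhausted.

\begin{lemma}\label{lem:ext}
Let $L\ge L_0$, and let $\delta$ be small depending on $L$. If a solution is confined at time $t_0$ and $y(t_0)\le L$, then $w(t)\le2\eps$ at some time $t\in[t_0,t_0+C\log J]$. On this interval, $y\le L+C\delta\log J$ and $\xi=o(1)$.
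\end{lemma}

\begin{proof}
The last assertion follows from $y'\le\delta$. Let $\psi(v)=v^2/(1+v^2)$. Then $\psi'\le2\sqrt\psi$, and $v\psi'+f\psi\ge3c_1(f+\psi)$ for some $c_1\in(0,1)$. Put $Q=\E[(1+Y)\psi(V)]$ and $P=(1+y)Q$. For $\delta\le c_1$, It\^o's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Q}
Q'\le2(\eps+a)\sqrt P-2c_1(a+Q).
\end{equation}
Let $s>0$ satisfy $\delta s\le1$ and $\eps s\le1$. On $[t_0,t_0+s]$ we have $y\le L+1$ and $Q,\sqrt P\le L+2$, and \eqref{eq:y} gives $\int a\le(L+1)/U$. Integrating \eqref{eq:Q} bounds $\int_{t_0}^{t_0+s}Q$ by a constant that depends on $L$ but not on $s$. Taking $s$ large in terms of $L$, we find a time in this interval at which $P<c_1^2/4$.

As long as $P\le c_1^2/4$, \eqref{eq:Q} gives
\[
Q'\le c_1(\eps-a-2Q),\qquad P'\le c_1\big(\eps(1+y)-P\big).
\]
Since $\eps(1+y)=o(1)$ on $[t_0,t_0+J]$, the bound on $P$ persists up to time $t_0+J$. Meanwhile
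\[
(w+Q/c_1)'\le2\eps-c_1(w+Q/c_1),
\]
and $w+Q/c_1\le CJ$ initially. Thus $w\le3\eps/c_1$ after a time $C\log J$. From then on $a\le yf(w)=o(\eps)$, so $w\le2\eps$ after a further bounded time.
\end{proof}

\subsection{The silent phase}
We measure the spread of the potentials by $D=\E[(1+Y)(w-V)]$. Note that $0\le D\le w+z$.

\begin{lemma}\label{lem:low}
On an interval starting at $t_0$ on which $z\le2Z_1$ and $w\le\theta\le1$, we have $|\xi'|\le C\eps$ and
\[
D(t)\le D(t_0)e^{-(t-t_0)/2}+C\theta,\qquad a=w\big(z+O(D+\theta)\big),\qquad z'=\xi-z+z^2+O(D+\theta).
\]
\end{lemma}

\begin{proof}
A spike increases $(1+Y)(w-V)$ by at most $(1+Y)V$. Hence
\[
D'\le-(1-\delta)D+(1+y)wf(w)\le-D/2+C\theta .
\]
Next, $|f(V)-w^2|\le Cw(w-V)+Cw^3$, which gives the formula for $a$. In particular $|y'|\le C$. Finally, $z'=\xi+ya-z+wy'$.
\end{proof}

\begin{lemma}\label{lem:fold}
There are $\theta_\eta,T_\eta>0$ such that the following holds for $\delta$ small depending on $\eta$. If $z\le Z_1$ and $w\le\theta_\eta$ on $[t-T_\eta,t+T_\eta]$, then $\xi(t)\le1/4+\eta$. If moreover $\xi(t)\ge1/4-\eta$, then
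\[
\tau\xi'(t)=j-\kappa-1/4+O(\sqrt\eta).
\]
\end{lemma}

\begin{proof}
We claim that $(z(t)-1/2)^2\le1/4-\xi(t)+\eta$ for suitable $\theta_\eta,T_\eta$. Otherwise there are counterexamples with $\theta_\eta\to0$, $T_\eta\to\infty$ and $\eps\to0$. Shift $t$ to $0$. By Lemma~\ref{lem:low} and the Arzel\`a--Ascoli theorem, a subsequence converges to a bounded solution on $\R$ of $z'=\xi-z+z^2$, with $\xi$ constant and $z'(0)\ge\eta$. This is impossible, because a solution of this Riccati equation with $z'(0)>0$ is unbounded in at least one time direction.

The claim gives $\xi(t)\le1/4+\eta$. If $\xi(t)\ge1/4-\eta$, it also gives $|z(t)-1/2|\le\sqrt{2\eta}$. We may arrange that $D(t)+\theta_\eta\le\eta$. Then $a/\eps=(z/\xi)(z+O(\eta))=1+O(\sqrt\eta)$, and we conclude with \eqref{eq:y}.
\end{proof}

From now on $\eta$ is so small that the errors $O(\sqrt\eta)$ are at most half of $\min_\cK|j-\kappa-1/4|$. Put
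\[
B=\eps+\E\big[(1+Y)|\eps+a-V|\big].
\]

\begin{lemma}\label{lem:rec}
Let $\delta$ be small depending on $\eta$. Suppose that $w(t_0)\le2\eps$ and $\xi(t_0)<1/4-\eta$. Up to the first time at which $\xi=1/4-\eta$, we have $w\le2\eps$, $a\le\min(1,5\xi)\,\eps$ and
\begin{equation}\label{eq:rec}
|a/\eps-\rho(\xi)|+B\le Ce^{-\eta(t-t_0)}+o(1).
\end{equation}
If $j-\kappa>1/4$, then also $c\le\tau\xi'\le j$ and $c\delta\le y'\le\delta$ on this interval.
\end{lemma}

\begin{proof}
Let $\omega=w/\eps$. While $\omega\le2$, we have $a/\eps\le4\xi(1+C\eps)<1$, so $\omega$ cannot exceed $2$. This proves the first two bounds. The last assertion then follows from \eqref{eq:y}.

Lemma~\ref{lem:low} with $\theta=2\eps$ gives $D\le Ce^{-(t-t_0)/2}+C\eps$ and $a/\eps=\xi\omega^2+O(D+\eps)$. The number $\omega_-=1+\rho(\xi)\le2$ solves $1-\omega_-+\xi\omega_-^2=0$. Therefore
\[
\omega'=-(\omega-\omega_-)\big(1-\xi(\omega+\omega_-)\big)+O(D+\eps).
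\]
The second factor is at least $4\eta$, and the time derivative of $\omega_-$ is $o(1)$. Hence $|\omega-\omega_-|+|\omega'|\le Ce^{-\eta(t-t_0)}+o(1)$. Since $\xi\omega_-^2=\rho(\xi)$ and $B\le\eps+(1+y)|w'|+D$, we obtain \eqref{eq:rec}.
\end{proof}

\subsection{Comparing two solutions}
For $v\in\R$ let $G_t(v)=\P(V_t>v)$ and $M_t(v)=\E[Y_t;V_t>v]$. Extend $f$ by $0$ to negative $v$. Then $a=\int f'M$. It\^o's formula, applied to primitives of test functions, gives in the sense of distributions
\begin{equation}\label{eq:tails}
\begin{aligned}
\big(\partial_t+(\eps+a-v)\partial_v+f+1/\tau\big)M&=\delta G-\mathbf 1_{\{v\ge0\}}\int_v^\infty f'M-Ua\mathbf 1_{\{v<0\}},\\
\big(\partial_t+(\eps+a-v)\partial_v+f\big)G&=-\mathbf 1_{\{v\ge0\}}\int_v^\infty f'G .
\end{aligned}
\end{equation}
In particular, $\partial_tM$ and $\partial_tG$ are finite measures on $\R_+$. In the situation of Lemma~\ref{lem:rec}, their total variations satisfy
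\begin{equation}\label{eq:speed}
\|\partial_tM\|_{TV(\R_+)}+\|\partial_tG\|_{TV(\R_+)}\le CB\le C .
\end{equation}

Mark a second solution with tildes, and write $\Delta M=M-\tilde M$, $\Delta a=a-\tilde a$, and so on. The differences satisfy \eqref{eq:tails} with the velocity $\eps+a-v$, with $\Delta a$ in place of $a$ on the right, and with the additional sources $-\Delta a\,\partial_v\tilde M$ and $-\Delta a\,\partial_v\tilde G$. For every locally Lipschitz weight $p(t,v)\ge0$ on $v\ge0$, it follows that for almost every $t$
\begin{equation}\label{eq:L1}
\frac{\d}{\d t}\int_0^\infty p|\Delta M|\le\int_0^\infty(\mathcal Ap)|\Delta M|+|\Delta a|\,\E[\tilde Yp(\tilde V)]+(\eps+a)p(0)|\Delta y|+\delta\int_0^\infty p|\Delta G|,
\end{equation}
where
\[
\mathcal Ap=\partial_tp+(\eps+a-v)\partial_vp-(1+f)p+f'\int_0^vp .
\]
To justify this, remove the transport term by an affine change of variable, mollify in the new variable, and multiply by the sign of the mollified function. Integrate against $p$, extended by $p(t,0)e^{kv}$ to $v<0$, where $\Delta M=\Delta y$. Then remove the mollification and let $k\to\infty$. The same inequality holds for $\Delta G$, with $\E p(\tilde V)$ in the second term and without the last two terms.

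Define
\[
N=\int_0^\infty(1+f)\big(|\Delta M|+|\Delta G|\big),\qquad d=N+|\Delta y|,\qquad \Lambda=a+r+y\,(1\wedge w).
\]

\begin{lemma}\label{lem:cmp}
\begin{enumerate}
\item We have $|\Delta a|\le CN$ and $d'\le C(1+\Lambda+\tilde\Lambda)\,d$.
\item If $w,\tilde w\le\theta\le1$ and $a\le1$, then
\[
N'\le-(1-C\theta-\delta)N+(\eps+a)|\Delta y|+(1+C\theta)(1+\tilde y)|\Delta a| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p=1+f$. Since $p'/p$ is non-increasing on $[v_0,\infty)$, we have $f'(v)\le C(1\wedge v)p(v)$ for all $v$. Hence $|\Delta a|\le C(1\wedge(w\vee\tilde w))N$.

For $v_0\le u\le v$ we also have $p'(v)p(u)\le p(v)p'(u)$. Integrating in $u$ gives $f'\int_0^vp\le p^2+Cp$, so that $\mathcal Ap\le C(1+a)p$. With \eqref{eq:L1} and \eqref{eq:y}, this yields
\[
d'\le C\big(1+a+\tilde a+\tilde r+\tilde y\,(1\wedge(w\vee\tilde w))\big)\,d .
\]
The same holds with the two solutions exchanged. At each time we use the version containing the smaller of $y$ and $\tilde y$, which proves 1. For 2, note that $\mathcal Ap\le-(1-C\theta)p$ and $p\le1+C\theta$ on $[0,\theta]$.
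\end{proof}

The function $d$ is a pseudo-distance between laws. By part 1, two laws at distance zero generate the same functions $a$, $y$, $M$ and $G$.

\subsection{The return map}
In this subsection $j-\kappa>1/4$. Let $\Sigma$ be the set of laws with $V\le2\eps$ almost surely and $\xi=\eta$. It is weakly compact, and weak convergence in $\Sigma$ implies convergence for $d$. After identifying laws at distance zero, $(\Sigma,d)$ is thus a compact metric space, of diameter at most $C$.

Start a solution in $\Sigma$, with $w(0)=2\eps$. Define successively
\begin{itemize}
\item $t_1$, the first time with $\xi=1/4-\eta$;
\item $t_2$, the next ignition time;
\item $t_3$, the next time with $y=L_0$;
\item $t_4$, the next time with $w\le2\eps$;
\item $S$, the next time with $\xi=\eta$.
\end{itemize}

\begin{lemma}\label{lem:cycle}
For $\delta$ small depending on $\eta$, these times are finite and $\mu_S\in\Sigma$. We have
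\[
c\tau\le t_1\le C\tau,\qquad t_2-t_1\le C\eta\tau,\qquad t_4-t_2\le C\log J,\qquad c\eta\tau\le S-t_4\le C\eta\tau .
\]
On $[t_1,t_2]$ we have $\xi\ge1/8$ and $w\le C\eps$. Moreover, $\int_{t_1}^S(1+\Lambda)\le C\eta\tau$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:rec} gives the bounds on $t_1$. There is no ignition time up to $t_1$, since $ya\le1/4$ there.

Let $t'\le\infty$ be the first time after $t_1$ that is an ignition time or at which $\xi=1/8$. By Lemma~\ref{lem:ign}, we have $z\le Z_1$ on $[0,t')$, and hence $w\le Z_1\eps/\eta\le\theta_\eta$. So Lemma~\ref{lem:fold} applies at all times in $[t_1,t'-T_\eta)$. On that interval $\xi$ increases with $\tau\xi'\ge c$ and stays below $1/4+\eta$. Thus $t'-t_1\le2\eta\tau/c+T_\eta$. During the last $T_\eta$ units of time, $\xi$ changes by $o(1)$. Hence $\xi(t')>1/8$, $t'=t_2$, and $w\le8Z_1\eps$ on $[t_1,t_2]$.

Lemma~\ref{lem:ign} and Lemma~\ref{lem:ext} with $L=L_0$ bound $t_4-t_2$ and give $\xi(t_4)=o(1)$. Lemma~\ref{lem:rec} then gives the statements on $S$.

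It remains to integrate $\Lambda$. We have $y\,(1\wedge w)\le z\le Z_1$ on $[t_1,t_2]\cup[t_4,S]$, and $\int_{t_2}^{t_4}y\le CJ$. By \eqref{eq:y}, $U\int_{t_1}^Sa\le J+\delta(S-t_1)$. Finally,
\[
r\le f(1)+\E[Vf(V)]\le f(1)+\eps+a-(\E V)' .
\]
Altogether $\int_{t_1}^S(1+\Lambda)\le C(S-t_1+J)$, and $J=o(\tau)$.
\end{proof}

Write $\Pi\mu_0=\mu_S$. The constants in Lemma~\ref{lem:cycle} do not depend on $\eta$, which is essential in the next proof.

\begin{proposition}\label{prop:contr}
For $\eta$ small, and then $\delta$ small, $\Pi$ is a $\frac12$-contraction of $(\Sigma,d)$, and the return time $S$ is Lipschitz for $d$.
\end{proposition}

\begin{proof}
Take two solutions starting in $\Sigma$ at distance $d_0$.

\emph{Step 1: comparison at equal resources.} For $t\le t_1$, define $s(t)\le\tilde t_1$ by $\tilde y(s(t))=y(t)$. By Lemma~\ref{lem:rec}, $s$ is $C^1$, $c\le s'\le C$, and $s(t_1)=\tilde t_1$. Compare the first solution at time $t$ with the second at time $s(t)$. Then $\Delta y=0$ and $|\Delta a|\le4\eps(1+C\eps)N$. Since $\eps\le C\delta$, \eqref{eq:y} gives
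\[
|s'-1|=U|\Delta a|/\tilde y'\le CN .
\]
The time change adds the sources $(1-s')\partial_t\tilde M$ and $(1-s')\partial_t\tilde G$ to the equations for $\Delta M$ and $\Delta G$. By \eqref{eq:speed}, they contribute at most $C\tilde BN$ to $N'$. Part 2 of Lemma~\ref{lem:cmp}, with $\theta=2\eps$, becomes
\[
N'\le-\big(1-4\xi-o(1)-C\tilde B(s(t))\big)N .
\]
By \eqref{eq:rec}, $\int_0^{t_1}\tilde B(s(t))\,\d t=o(\tau)$. Since $\tau\xi'\le j$,
\[
\int_0^{t_1}(1-4\xi)\,\d t\ge\frac\tau j\int_\eta^{1/4-\eta}(1-4x)\,\d x\ge\frac{3\tau}{32j}.
\]
Therefore $d(\mu_{t_1},\tilde\mu_{\tilde t_1})\le e^{-\tau/(16j)}d_0$. Also $|t_1-\tilde t_1|\le C\int_0^{t_1}N\le C_*d_0$.

\emph{Step 2: comparison at equal elapsed time.} By symmetry, assume that $h:=S-t_1\le\tilde S-\tilde t_1$. By Lemmas~\ref{lem:cmp} and~\ref{lem:cycle}, the distance grows by a factor at most $e^{C\eta\tau}$ during the next $h$ units of time. Choose $\eta$ so that $C\eta\le1/(32j)$ on $\cK$. Then
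\[
d(\mu_{t_1+t},\tilde\mu_{\tilde t_1+t})\le d_1:=e^{-\tau/(32j)}d_0\le1,\qquad 0\le t\le h .
\]

\emph{Step 3: the return.} At time $\tilde t_1+t_3-t_1$ we have $\tilde y\le L_0+1$, so this time is later than $\tilde t_2$. Since $S-t_3\ge c\eta\tau$ and $\tilde t_4-\tilde t_2\le C\log J$, the time $\tilde t_1+h$ lies in $[\tilde t_4,\tilde S]$. On that interval $\tilde y'\ge c\delta$, and $\tilde y(\tilde S)=y(S)$. Hence $\tilde S-\tilde t_1-h\le Cd_1/\delta$. This shows that $S$ is Lipschitz. By \eqref{eq:speed} and $1/\delta\le\tau$,
\[
d(\Pi\mu_0,\Pi\tilde\mu_0)\le C\tau e^{-\tau/(32j)}d_0\le d_0/2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:orbit}
There is a non-constant periodic solution $\mu^*$ with $\mu_0^*\in\Sigma$ such that \eqref{eq:conv} holds, with uniform constants, for all $\mu_0\in\Sigma$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:contr}, some $\bar\mu_0\in\Sigma$ satisfies $d(\Pi\bar\mu_0,\bar\mu_0)=0$. Let $T$ be its return time. Its input $a^*$ is $T$-periodic. By Lemma~\ref{lem:lin}, $\bar\mu_{kT}$ converges to some $\mu_0^*\in\Sigma$. By continuity of the flow, $\mu_0^*$ generates a $T$-periodic solution with input $a^*$. It is non-constant by Lemma~\ref{lem:cycle}.

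Now let $\mu_0\in\Sigma$, with successive return times $S_k$. Then $d(\mu_{S_k},\mu_0^*)\le C2^{-k}$ and $|S_{k+1}-S_k-T|\le C_*2^{-k}$. So $|S_k-kT+\sigma|\le C_*2^{-k}$ for some $\sigma$. Lemma~\ref{lem:cmp} gives $|a(t)-a^*(t-S_k)|\le C_*2^{-k}$ on $[S_k,S_{k+1}]$. Since $a^*$ is Lipschitz, $a(t)-a^*(t+\sigma)$ decays exponentially. Lemma~\ref{lem:lin} concludes.
\end{proof}

\subsection{Solutions that do not burst}
Here $j-\kappa-1/4$ may have either sign. The constant $\eta$ is now fixed, and we put $\gamma=\sqrt\eta/2$ and $\theta=L^{-1/2}$. In this subsection and in the proof of Theorem~\ref{th:main}, the constants $C$ may depend on $\eta$, but not on $L$. For two solutions define
\[
q=\frac{\Delta y}{y},\qquad u=\int_0^\infty\Delta M=\Delta\E[YV],\qquad N_2=y\int_0^\infty|w-v|\,|\Delta M|\,\d v .
\]

\begin{lemma}\label{lem:hyp}
Let $L$ be large and $\delta\le1/L$. Suppose that on $[t_0,\infty)$
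\[
y\ge L,\qquad z,\tilde z\le2Z_1,\qquad |z-1/2|\ge\gamma,\qquad |q|+y|\Delta w|+\tilde D\le\theta .
\]
Then for $t_0\le s\le t_*$,
\begin{equation}\label{eq:h1}
|q(s)|\le Ce^{\gamma(t_*-s)}|q(t_*)|+Ce^{-\gamma(s-t_0)}N(t_0).
\end{equation}
If $z>1/2$, then moreover
\begin{equation}\label{eq:h2}
|u(t_0)|\le C\big(|q(t_0)|+N_2(t_0)+\theta N(t_0)\big).
\end{equation}
\end{lemma}

\begin{proof}
The quantities $w,\tilde w,\eps,a,\tilde a$ are all at most $C/y\le\theta$. In particular $|u|+N_2\le CN\le C$. Expanding $f'$ around $w$ in $\Delta a=\int f'\Delta M$ gives
\begin{equation}\label{eq:Da}
y\Delta a=2zu+O(N_2+\theta N).
\end{equation}
We claim that
\begin{align*}
N'&\le-N/2+C(|u|+N_2+|q|),& N_2'&\le-N_2+C(|q|+\theta N),\\
u'&=(2z-1)u+O(N_2+|q|+\theta N),& |q'|&\le C\theta(|q|+N).
\end{align*}
The bound on $N'$ follows from Lemma~\ref{lem:cmp} and \eqref{eq:Da}. For $N_2$, use \eqref{eq:L1} with $p=|w-v|$. Here $\partial_tp+(\eps+a-v)\partial_vp=-p$, so $\mathcal Ap\le-2p+Cy^{-3}$ on the support of $\Delta M$. Also $\E[\tilde Yp(\tilde V)]\le\tilde D+\tilde y|\Delta w|\le C\theta$. For $u$, take differences in
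\[
(\E[YV])'=(\eps+a)y-(1+1/\tau)\E[YV]+\delta\,\E V-\E[YVf(V)]
\]
and use \eqref{eq:Da}. The bound on $q'$ follows from \eqref{eq:y}.

Fix $t_*\ge t_0$. Put $\|\phi\|=\sup_{s\ge t_0}e^{-\gamma|s-t_*|}|\phi(s)|$ and $e_*=e^{-\gamma(t_*-t_0)}$. Integrate the inequalities for $N$ and $N_2$ from $t_0$, and the one for $q$ from $t_*$. Integrate the equation for $u$ from $t_0$ if $z<1/2$. If $z>1/2$, integrate it from $+\infty$, which is possible because $u$ is bounded. The exponential rates for $N$, $N_2$ and $u$ are at least $2\gamma$, so
\begin{align*}
\|N\|&\le e_*N(t_0)+C(\|u\|+\|N_2\|+\|q\|),\\
\|N_2\|&\le e_*N_2(t_0)+C(\|q\|+\theta\|N\|),\\
\|u\|&\le e_*|u(t_0)|\mathbf 1_{\{z<1/2\}}+C(\|N_2\|+\|q\|+\theta\|N\|),\\
\|q\|&\le|q(t_*)|+C\theta(\|q\|+\|N\|).
\end{align*}
For $\theta$ small we get $\|N\|+\|q\|\le C(|q(t_*)|+e_*N(t_0))$, which implies \eqref{eq:h1}. Inserting this bound into the last three lines, with $t_*=t_0$, gives \eqref{eq:h2}.
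\end{proof}

\begin{proposition}\label{prop:noburst}
Let $L>L_0$ be large, and then $\delta$ small. Suppose that $y(t)>L$ for all large $t$. Then for all large $t$,
\begin{equation}\label{eq:late}
z\le Z_1,\qquad D\le C/L,\qquad \xi<1/4-\eta,\qquad |z-1/2|\ge\gamma,
\end{equation}
and $\mu_t$ converges to an invariant measure.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ign}, there are no large ignition times, and eventually $z\le Z_1$. Hence eventually $w\le Z_1/L\le\theta_\eta$, and $D\le C/L$ by Lemma~\ref{lem:low}.

Lemma~\ref{lem:fold} now applies at all large times. On $\{\xi\ge1/4-\eta\}$, the quantity $\tau\xi'$ has the sign of $j-\kappa-1/4$ and is bounded away from $0$. If the sign is negative, $\xi$ leaves this set forever. If it is positive, $\xi$ cannot lie in this set at any such time, because $\xi$ is bounded. So eventually $\xi<1/4-\eta$.

When $|z-1/2|\le\gamma$, Lemma~\ref{lem:low} now gives $z'\le\gamma^2-\eta+C/L\le-\eta/2$. Thus $z$ crosses this band at most once, and \eqref{eq:late} holds from some time $t_0$ on.

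We next show that $y$ converges. This is clear if $y'$ has no large zeros. Otherwise, apply Lemma~\ref{lem:hyp} to the solution and its shift by a small time $h$. The hypotheses hold because $y$ and $w$ are Lipschitz, and $N(t_0)\le C_*h$ by \eqref{eq:tails}. Choose $t_*$ with $y'(t_*)=0$, divide \eqref{eq:h1} by $h$, and let $h\to0$. We get $|y'(s)|\le C_*e^{-\gamma(s-t_0)}$ on $[t_0,t_*]$, with $C_*$ independent of $t_*$. Since $t_*$ can be taken arbitrarily large, $y'$ is integrable.

Finally, $y$ converges and $y'$ is Lipschitz, so $y'\to0$. By \eqref{eq:y}, $a$ converges, and Lemma~\ref{lem:lin} concludes.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:main} and~\ref{th:shape}}
Call a solution \emph{depleted} if $y\le L$ at some time at which it is confined. A solution that is not depleted converges to an invariant measure, by Proposition~\ref{prop:noburst}. A depleted solution reaches a state with $w\le2\eps$ and $\xi=o(1)$, by Lemma~\ref{lem:ext}. From there Lemma~\ref{lem:rec} applies.

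\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Case 1.} Consider a depleted solution after it has reached such a state. It needs a time at least $c\tau$ to reach $\xi=1/4-\eta$. At the first such time, \eqref{eq:rec} would give
\[
\tau\xi'=j-\kappa-1/4+O(\sqrt\eta)+o(1)<0,
\]
which is impossible. So Lemma~\ref{lem:rec} applies forever, and $\tau\xi'\ge j-(1+5\kappa)\xi$. Eventually $y\ge c/\eps>L$, and Proposition~\ref{prop:noburst} applies.

\emph{Case 2(a).} A depleted solution reaches $\Sigma$ within a time $C\tau$, and Proposition~\ref{prop:orbit} gives \eqref{eq:conv}.

\emph{Case 2(b).} Along $\mu^*$, the function $y$ takes the value $L_0<L$. Hence $\mu_0\in\cB_R$ if and only if $y(t)<L$ for some $t$ beyond the uniform confinement time of $\cP_R$. This condition is open. On a compact subset of $\cB_R$ such a $t$ can be taken bounded, so the constants in \eqref{eq:conv} are uniform. In particular, the orbit attracts one of its neighborhoods uniformly. Together with the continuity of the flow on bounded time intervals, this gives Lyapunov stability.

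Now take an invariant measure. All envelopes converge to the constant $w=\eps+a$, which is therefore itself an envelope. The stationary solution is not depleted, so it satisfies \eqref{eq:late}. If $z\le1/2-\gamma$, then $a\le zw(1+C/L)\le w/2$, that is, $a\le\eps$. Then \eqref{eq:y} gives $0\ge j-1/4-\kappa$, which is false. Hence $z\ge1/2+\gamma$.

Compare it with the solution started from $(V_0+h,X_0)$, with envelope $\tilde w(0)=w+h$. By \eqref{eq:conf}, this initial law lies in $\cP_{R_0}$ for small $h>0$. Suppose that the invariant measure is Lyapunov stable. Then $\Delta y$, $\Delta a$ and $\Delta w$ tend to $0$ uniformly on $\R_+$ as $h\to0$. Since $\tilde D(0)=D$, Lemma~\ref{lem:low} gives $\tilde D\le C/L$. So Lemma~\ref{lem:hyp} applies with $t_0=0$. But
\[
q(0)=0,\qquad |u(0)|=hy,\qquad N(0)\le Chy,\qquad N_2(0)\le hy\,(D+hy).
\]
Thus \eqref{eq:h2} reads $1\le C(\theta+hy)$, which is false for $L$ large and $h$ small.

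\emph{Case 2(c).} In both situations the solution is confined at time $0$. Suppose first that $\xi(0)\ge1/4-\eta/2$ and that the solution is not depleted. Then there is no ignition time, and Lemma~\ref{lem:ign} gives $z\le Z_1$ for $t\ge C\log J$. As in the proof of Proposition~\ref{prop:noburst}, it follows that $\xi(t')<1/4-\eta$ at $t'=C\log J+T_\eta$. But the absence of ignition also gives $\int_0^{t'}a\le Ct'$, so $\xi(t')\ge\xi(0)-o(1)$. This is a contradiction.

If $V_0\le2\eps$ and $\xi(0)<1/4-\eta/2$, then Lemma~\ref{lem:rec} with $\eta/2$ in place of $\eta$ leads to the situation just treated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
Move the time origin to the time $t_3$ of the periodic solution. Part 2 follows from Lemmas~\ref{lem:rec} and~\ref{lem:cycle}.

For $\delta$ small, the periodic solution passes through the section $\Sigma$ built with any given $\eta'\le\eta$, so these two lemmas also apply with $\eta'$. By \eqref{eq:y} and \eqref{eq:rec}, $\xi(\tau s)$ converges to $\Xi(s)$ uniformly until the level $1/4-\eta'$ is reached. The rest of the period lasts at most $C\eta'\tau+C\log J$. Letting $\delta\to0$ and then $\eta'\to0$ gives part 1 and $T/\tau\to\mathcal T$. Since $\Xi$ is increasing, $T$ is the minimal period.

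Solving the equation for $X$ gives $X_T\ge(1-U)^{\mathcal N}(1-e^{-T/\tau})$. Since $J\,\E X_T=L_0$ and $T\ge c\tau$, we get $\E(1-U)^{\mathcal N}\le C/J$. Markov's inequality gives part 3.
\end{proof}

\subsection{Proof of Theorem~\ref{th:finite}}\label{sec:finite}
The quantity $\max_iV^{n,i}+\frac J{Un}\sum_iX^{n,i}$ does not increase at spikes, and it obeys \eqref{eq:conf} between them. So $\mu^n_t\in\cP_R$ for all $t$.

Let $\Phi_t$ be the flow of \eqref{eq:MV}. We claim that for all $T',\beta'>0$, uniformly in $\mu_0^n\in\cP_R$,
\begin{equation}\label{eq:LD}
\P\Big(\sup_{t\le T'}d_{BL}(\mu^n_t,\Phi_t\mu^n_0)>\beta'\Big)\le C_*e^{-\lambda n}.
\end{equation}
Let $\mathcal L_\nu$ be the generator of the linear equation with input $J\langle xf(v),\nu\rangle$. Let $(\phi_i)$ enumerate the monomials in $(v,x)$. For a c\`adl\`ag path $(\nu_t)$ in $\cP_R$, put
\[
\mathcal D_i(\nu)=\sup_{t\le T'}\Big|\langle\phi_i,\nu_t-\nu_0\rangle-\int_0^t\langle\mathcal L_{\nu_s}\phi_i,\nu_s\rangle\,\d s\Big| .
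\]
If all $\mathcal D_i(\nu)$ vanish, then $\nu$ solves the forward equation for its own continuous input. Testing against the $C^1$ solutions of the backward equation shows that $\nu_t$ is the law of the corresponding linear process. Hence $\nu_t=\Phi_t\nu_0$.

It follows that, for some $k$, the condition $\max_{i\le k}\mathcal D_i(\nu)\le1/k$ forces $\sup_{t\le T'}d_{BL}(\nu_t,\Phi_t\nu_0)\le\beta'$. Indeed, by the Arzel\`a--Ascoli theorem, a sequence of counterexamples would have a uniform limit point at which all $\mathcal D_i$ vanish.

For $\nu=\mu^n$, the expression inside $\mathcal D_i$ is, up to an error $C_*/n$, a martingale whose jumps and predictable bracket are at most $C_*/n$. Bernstein's inequality for martingales now gives \eqref{eq:LD}.

Decrease $\beta$ so that the closed $\beta$-neighborhood of the orbit in $\cP_R$ lies in $\cB_R$, and add this neighborhood to $\mathcal C$. By Theorem~\ref{th:main}, there is $t_0\ge T$ such that the right side of \eqref{eq:conv} is at most $\beta/2$ for all $t\ge t_0$ and $\mu_0\in\mathcal C$. Apply \eqref{eq:LD} with $T'=3t_0$ and $\beta'=\beta/2$ at the successive times $kt_0$, using the Markov property. A success at step $k$ gives the required bound for $t\in[(k+1)t_0,(k+2)t_0]$, and in particular $\mu^n_{(k+1)t_0}\in\mathcal C$. A union bound over $k\le e^{\lambda n/2}$ concludes. \qed

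\subsection{Proof of Theorem~\ref{th:slope}}
The notation of the last two proofs is independent of the preceding ones.

Put $h=H-\Psi$ and $\ell_\infty=f(\alpha)$. The function $e^u\ell'(u)=\alpha f'(\alpha(1-e^{-u}))$ is non-negative and bounded. In particular $H$ and $\Psi$ are $O(e^{-\ell_\infty t})$. By Fubini's theorem,
\[
\hat\Psi(0)=\int_0^\infty H(s)\int_0^s(e^u-1)\ell'(u)\,\d u\,\d s=-\alpha\,\partial_\alpha\hat H(0).
\]
Thus $\hat h(0)=\cJ'(\alpha)$, as already noted in \cite{CTV2}. Since $h(0)=1$, we have $\hat h(x)>0$ for large real $x$. This proves part 2.

Assume now that $\cJ'(\alpha)>0$. Differentiating $e^t\Psi(t)=\int_t^\infty e^sH(s)(\ell(s)-\ell(s-t))\,\d s$ gives
\[
h'+h=-m,\qquad m=H\chi,\qquad \chi(t)=\ell(0)-1+\int_0^\infty e^u\ell'(u)\frac{H(t+u)}{H(t)}\,\d u .
\]
Hence $(1+z)\hat h(z)=1-\hat m(z)$ and $\hat m(0)<1$. Since $\ell$ is non-decreasing, $\chi$ is non-increasing. If $\chi\ge0$, then $|\hat m(z)|\le\hat m(0)<1$ for $\Re z\ge0$, so $\hat h$ has no zero there. We may therefore assume that $\chi$ takes negative values.

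\emph{The case $\ell_\infty\le1$.} Let $I=\int_0^\infty e^{(1-\ell_\infty)u}(\ell_\infty-\ell(u))\,\d u$. Using $H(t+u)/H(t)\ge e^{-\ell_\infty u}$ and integrating by parts, we get $\chi\ge(1-\ell_\infty)(I-1)$. So $I<1$.

The function $k(t)=e^{\ell_\infty t}\ell(t)H(t)$ is non-decreasing, with a finite positive limit. Differentiating the definition of $\Psi$ gives
\begin{align*}
-e^{\ell_\infty t}h'(t)&=k(t)+\int_0^\infty e^{(1-\ell_\infty)u}\big[k'(t+u)-(\ell_\infty-\ell(u))k(t+u)\big]\d u\\
&\ge k(\infty)(1-I)>0 .
\end{align*}
Thus $-h'$ is a probability density. Its Laplace transform $1-z\hat h(z)$ has modulus less than $1$ for $\Re z\ge0$, $z\ne0$. So $\hat h$ has no zero with $\Re z\ge0$.

\emph{The case $\ell_\infty>1$.} Here $e^th(t)\to0$, so $\hat m(-1)=1$. Hence there is $t_0\in(0,\infty)$ such that $m$ is non-negative and non-increasing on $[0,t_0]$, and non-positive afterwards.

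The function $x\mapsto\int_0^\infty t\,m(t)e^{-x(t-t_0)}\d t=-e^{xt_0}\hat m'(x)$ is non-decreasing. It is positive somewhere in $(-1,0)$, because $\hat m(0)<\hat m(-1)$. Therefore
\begin{equation}\label{eq:real}
\hat m'(x)<0\quad\text{and}\quad\hat m(x)<1\qquad\text{for all }x\ge0 .
\end{equation}

Suppose that $\hat m(x+i\omega)=1$ with $x\ge0$ and $\omega>0$. Put $m_x(t)=e^{-xt}m(t)$ and $\Gamma(s)=s^2/2-1+\cos s$. Then $\Gamma'(s)=s-\sin s$ and $\Gamma''(s)=1-\cos s$. By \eqref{eq:real},
\begin{equation}\label{eq:signs}
\int_0^\infty m_x(t)\Gamma'(\omega t)\,\d t=-\omega\hat m'(x)>0,\qquad
\int_0^\infty m_x(t)\Gamma''(\omega t)\,\d t=\hat m(x)-1<0 .
\end{equation}
The key is the identity
\[
\Gamma'(s)^2-\Gamma(s)\Gamma''(s)=\big(s\cos(s/2)-2\sin(s/2)\big)^2\ge0 .
\]
It shows that $\Gamma/\Gamma'$ is non-decreasing on $(0,\infty)$. Let $\beta=(\Gamma/\Gamma')(\omega t_0)>0$ and $P(t)=(\Gamma-\beta\Gamma')(\omega t)$.

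On $[0,t_0]$ we have $P\le0$, and $P(0)=P(t_0)=0$. Since $m_x$ is non-increasing there, integration by parts gives $\int_0^{t_0}m_xP'\le0$. For $t\ge t_0$ we have $m_x(t)\le0$ and
\[
P'(t)/\omega\ge\big(\Gamma'-\Gamma\Gamma''/\Gamma'\big)(\omega t)\ge0 .
\]
Hence $\int_0^\infty m_xP'\le0$, which contradicts \eqref{eq:signs}. So again $\hat h$ has no zero with $\Re z\ge0$.

\emph{Conclusion.} For small $c>0$, $\hat m(z)\to0$ as $|z|\to\infty$ in $\Re z\ge-c$. So $\hat h$ has no zero in a slightly larger half-plane. Modify $f$ beyond $R$ so that it stays non-decreasing and $f,f',f''$ are bounded, and apply the theorem of \cite{C}. For initial laws in $[0,R]$ that are close enough to $\nu_\alpha$, the input stays below $R$. The potentials then stay in $[0,R]$, and the modification has no effect. \qed

\medskip
Locating the zeros of a Laplace transform from the monotonicity of its density goes back to P\'olya \cite{Polya}. The point above is that $m$ changes sign.

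\subsection{Proof of Theorem~\ref{th:concave}}
Write $r=\E f(V_t)$ and $a=Jr$. Derivatives of $f$ are right derivatives, and constants may depend on the solution.

\emph{Step 1: bounds on the input.} We have
\[
(\E V)'=-\E V+\E[(J-V)f(V)]\le-\E V+Jf(J).
\]
So $a$ is bounded, and hence so are the potentials. If $f(0)>0$, then $a\ge Jf(0)$.

If $f(0)=0$, let $F(v)=\int_0^vf(u)\,\d u/u$ and $Q=\E[1-e^{-F(V)}]$. The function $e^{-F}$ is the probability that a neuron without input never spikes, as in \cite{RT}. By concavity $Q\le Ca$, and It\^o's formula gives
\[
Q'=a\big(\E[F'(V)e^{-F(V)}]-1/J\big).
\]
If $Jf'(0)\le1$, then $Q'\le-aQ/J\le-cQ^2$, and $V_t\to0$ in law. If $Jf'(0)>1$, the bracket is positive whenever $Q$ is small. So $\inf Q>0$ and $\inf a>0$ as soon as $\E f(V_0)>0$. For bounded $f$, similar persistence and extinction statements are in \cite{LM}.

From now on we assume that $f(0)>0$ or $Jf'(0)>1$. The function $\cJ$ is continuous. As $\alpha\to0$, it tends to $0$ if $f(0)>0$, and to $1/f'(0)$ otherwise, by dominated convergence. It tends to infinity with $\alpha$, since $\ell(t)\le f(0)+f'(0)\alpha t$. So $\cJ(\alpha)=J$ for some $\alpha$. Put $\nu=\nu_\alpha$ and $\bar r=\alpha/J$. For Lipschitz $\phi$, the invariance of $\nu$ reads
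\begin{equation}\label{eq:stat}
\langle v\phi'+f\phi,\nu\rangle=\bar r\phi(0)+\alpha\langle\phi',\nu\rangle .
\end{equation}

\emph{Step 2: an exact renewal equation.} Let $\varphi_{s,t}(v)$ be the flow of $\dot v=a(t)-v$, and put
\[
H_{s,t}(v)=\exp\Big(-\int_s^tf(\varphi_{s,u}(v))\,\d u\Big),\qquad K_{s,t}(v)=f(\varphi_{s,t}(v))H_{s,t}(v).
\]
Since $\inf a>0$, both $K_{s,t}$ and $|K'_{s,t}|$ are at most $Ce^{-2\lambda(t-s)}$ on bounded sets, for some $\lambda>0$. Also $\int_s^\infty K_{s,t}(v)\,\d t=1$. Conditioning on the last spike gives the Volterra equation of \cite{CTV},
\[
r(t)=\langle K_{0,t},\mu_0\rangle+\int_0^tK_{s,t}(0)\,r(s)\,\d s .
\]
Moreover, $\partial_sK_{s,t}=(v-a(s))K'_{s,t}+fK_{s,t}$ almost everywhere, and $K_{t,t}=f$. Integrating against $\nu$ and using \eqref{eq:stat}, we get
\[
\bar r=\langle K_{0,t},\nu\rangle+\int_0^t\big[\bar rK_{s,t}(0)+(\alpha-a(s))\langle K'_{s,t},\nu\rangle\big]\d s .
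\]
Subtracting gives
\begin{equation}\label{eq:ren}
r(t)-\bar r=\langle K_{0,t},\mu_0-\nu\rangle+\int_0^tk(s,t)\,(r(s)-\bar r)\,\d s,
\end{equation}
where, by \eqref{eq:stat} again,
\[
k(s,t)=K_{s,t}(0)+J\langle K'_{s,t},\nu\rangle=\bar r^{-1}\langle vK'_{s,t}+fK_{s,t},\nu\rangle .
\]
The first expression gives $\int_s^\infty k(s,t)\,\d t=1$ and $k\le Ce^{-2\lambda(t-s)}$.

The second expression shows that $k$ is positive. Indeed, $\varphi_{s,u}(v)\ge ve^{s-u}$ and $f'$ is non-increasing, so
\[
-v\,\partial_v\log H_{s,t}(v)=\int_s^tf'(\varphi_{s,u}(v))\,ve^{s-u}\,\d u\le f(v)-f(ve^{s-t}).
\]
Therefore $vK'_{s,t}+fK_{s,t}\ge f(ve^{s-t})^2H_{s,t}(v)$. For each $T$, the kernel $k$ is thus bounded below by a positive constant on $\{0\le t-s\le T\}$.

\emph{Step 3: loss of memory.} Consider the point process in which the point following $s$ has density $k(s,\cdot)$. By \eqref{eq:ren}, $r-\bar r$ is the difference between the intensities of two such processes. Their first points have the densities $t\mapsto\langle K_{0,t},\mu_0\rangle$ and $t\mapsto\langle K_{0,t},\nu\rangle$. Since $k$ is bounded, the expected number of points in a unit interval is bounded, uniformly in the starting point.

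The waiting time $W_t$ from $t$ to the next point is a time-inhomogeneous Markov process. With $C$ independent of $t$ and $T$,
\[
\E[e^{\lambda W_{t+T}}\mid W_t=x]\le e^{-\lambda T}e^{\lambda x}+C .
\]
For $x<T$, the conditional law of $W_{t+T}$ dominates a fixed positive multiple of the uniform law on $[0,1]$.

We use Harris' theorem in the form of \cite[Theorem~1.3]{HM}. Suppose that a Markov kernel $\mathsf P$ satisfies $\mathsf P\mathcal V\le\varrho\mathcal V+C$ with $\varrho<1$, and a uniform minorization on $\{\mathcal V\le R\}$ for some $R>2C/(1-\varrho)$. Then $\mathsf P$ strictly contracts the total variation distance weighted by $1+\beta\mathcal V$. Both $\beta>0$ and the contraction factor depend only on the constants in these hypotheses.

For $T$ large, this applies to all our $T$-step kernels with $\mathcal V(x)=e^{\lambda x}$. So the two laws of $W_t$ merge exponentially fast. The expected number of points in $(t,t+h]$ given $W_t$ is bounded for $h\le1$. Hence $|\int_t^{t+h}(r-\bar r)|\le Ce^{-ct}$ for all $h\le1$.

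Since $r$ is Lipschitz, $r-\bar r$ decays exponentially. Lemma~\ref{lem:lin}, without the variable $X$, gives exponential convergence to $\nu$. Applying this to the stationary solutions shows that $\alpha$ is unique. \qed

\section{Examples}\label{sec:ex}

\subsection{Bistability for the quadratic rate}
Take $f(v)=v^2$ in \eqref{eq:1D}. Put $x=1-e^{-t}$ and $W=\int_0^xs^2\,\d s/(1-s)$. Then $\cJ(\alpha)=\alpha\int_0^\infty e^{-\alpha^2W}x^{-2}\,\d W$. An integration by parts gives
\[
\cJ'(\alpha)=\int_0^\infty e^{-\alpha^2W}x^{-2}\Big(\frac{4W(1-x)}{x^3}-1\Big)\d W,\qquad
\frac{W(1-x)}{x^3}=\frac13-\sum_{k\ge1}\frac{x^k}{(k+2)(k+3)} .
\]
The integrand changes sign once, from positive to negative, at some $W_0$. So $e^{\alpha^2W_0}\cJ'(\alpha)$ is strictly increasing. Since $\cJ(\alpha)\ge\max(1/\alpha,c\alpha^{1/3})$, the derivative $\cJ'$ is negative before a unique point $\alpha_*$ and positive after it.

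For $J>\cJ(\alpha_*)$ there are thus exactly two invariant measures besides the Dirac mass at $0$, as proved in \cite{C}. By Theorem~\ref{th:slope}, the upper one is locally exponentially stable for every such $J$, and the lower one has a positive characteristic root. The Dirac mass is locally stable \cite{RT}. This establishes the bistability conjectured in \cite{RT,C}.

\subsection{Population bursts}
Take $f(v)=v^2$, $U=0.3$ and
\[
b_0=\eps,\qquad J=0.3/\eps,\qquad \tau=0.075/\eps^2 .
\]
Then $j=0.3$, $\kappa=0.0225$ and $\delta=4\eps$, so $j-\kappa=0.2775>1/4$. Theorems~\ref{th:main}--\ref{th:finite} apply for all small $\eps$.

The example simulated in \cite{CLS} is the member $\eps=0.05$ of this family. As $\delta_*$ is not explicit, we do not claim that this particular value is covered, and the following comparison is only indicative. The bounds $0\le\rho(\xi)\le4\xi$ put the leading-order period $\tau\mathcal T$ between $53$ and $66$, while the simulated period is about $75$. The quantity $\log J/|\log(1-U)|$ of Theorem~\ref{th:shape} is about $5.0$, and the simulation shows about five spikes per neuron and period.

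\begin{thebibliography}{99}
\bibitem{SOB} V. Buend\'ia, S. di Santo, P. Villegas, R. Burioni and M. A. Mu\~noz. Self-organized bistability and its possible relevance for brain dynamics. \emph{Phys. Rev. Research} 2 (2020), 013318.
\bibitem{C} Q. Cormier. A mean-field model of Integrate-and-Fire neurons: non-linear stability of the stationary solutions. \emph{Math. Neurosci. Appl.} 4 (2024), no. 1.
\bibitem{CLS} Q. Cormier, E. L\"ocherbach and V. Schmutz. On large networks of integrate-and-fire neurons with short-term synaptic plasticity. arXiv:2607.16017 (2026).
\bibitem{CTV} Q. Cormier, E. Tanr\'e and R. Veltz. Long time behavior of a mean-field model of interacting neurons. \emph{Stochastic Process. Appl.} 130 (2020).
\bibitem{CTV2} Q. Cormier, E. Tanr\'e and R. Veltz. Hopf bifurcation in a mean-field model of spiking neurons. \emph{Electron. J. Probab.} 26 (2021).
\bibitem{DL} S. Ditlevsen and E. L\"ocherbach. Multi-class oscillating systems of interacting neurons. \emph{Stochastic Process. Appl.} 127 (2017).
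\bibitem{FS} C. Fonte and V. Schmutz. Long time behavior of an age- and leaky memory-structured neuronal population equation. \emph{SIAM J. Math. Anal.} 54 (2022).
\bibitem{FL} N. Fournier and E. L\"ocherbach. On a toy model of interacting neurons. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).
\bibitem{HM} M. Hairer and J. C. Mattingly. Yet another look at Harris' ergodic theorem for Markov chains. In \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011.
\bibitem{LM} E. L\"ocherbach and P. Monmarch\'e. Metastability for systems of interacting neurons. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022).
\bibitem{LP} E. Lu\c{c}on and C. Poquet. Periodicity and longtime diffusion for mean field systems in $\R^d$. arXiv:2107.02473 (2021).
\bibitem{MR} E. F. Mishchenko and N. Kh. Rozov. \emph{Differential Equations with Small Parameters and Relaxation Oscillations}. Plenum Press, 1980.
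\bibitem{PPS} K. Pakdaman, B. Perthame and D. Salort. Relaxation and self-sustained oscillations in the time elapsed neuron network model. \emph{SIAM J. Appl. Math.} 73 (2013).
\bibitem{Polya} G. P\'olya. \"Uber die Nullstellen gewisser ganzer Funktionen. \emph{Math. Z.} 2 (1918).
\bibitem{RT} P. Robert and J. Touboul. On the dynamics of random neuronal networks. \emph{J. Stat. Phys.} 165 (2016).
\bibitem{TM} M. Tsodyks and H. Markram. The neural code between neocortical pyramidal neurons depends on neurotransmitter release probability. \emph{Proc. Natl. Acad. Sci. USA} 94 (1997).
\bibitem{TUM} M. Tsodyks, A. Uziel and H. Markram. Synchrony generation in recurrent networks with frequency-dependent synapses. \emph{J. Neurosci.} 20 (2000), RC50.
\end{thebibliography}

\end{document}
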